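\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathscr C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bN}{\bar N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Spectral estimation on unknown manifolds]{Minimax spectral estimation of weighted Laplace operators on unknown manifolds}
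\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $n$ independent points with density $f\in\cC^s$ on an \emph{unknown} closed $d$-dimensional submanifold $M$ of a Euclidean space, and estimate the spectrum of $\Delta_f=\Delta+\alpha\nabla\log f\cdot\nabla$. Chaubet and Divol found the minimax rates for known $M$ and $s\ge2$, and conjectured that they persist when $M$ is unknown but smooth enough. We prove this for manifolds of class $C^{s+1}$, and show that no smaller exponent works in all dimensions. We also find the rates for every $s>0$, assuming $M$ of class $C^2$ when $s<1$. Each eigenvalue can be estimated at the rate $n^{-\frac{4s}{4s+d}}+n^{-\frac12}$ without a spectral gap assumption, and simple eigenvalues can be estimated efficiently when $s>\frac d4$. For eigenspaces and $d\ge3$, the minimax rate in $L^q$ is $n^{-\frac{s+1}{2s+d}}+n^{-\frac{4s}{4s+d}}$, which has a new regime at low regularity. In dimension two, the logarithmic factor in the known upper bound is shown to be necessary.
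\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spectral methods for point clouds}
Laplacian eigenmaps and diffusion maps \cite{BN,CoL} describe a point cloud through the first eigenvectors of a graph Laplacian. When the points $X_1,\dots,X_n$ are drawn independently from a density $f$ on a $d$-dimensional submanifold $M\subset\R^m$, these methods approximate the spectrum of
\[
\Delta_f=f^{-\alpha}\dv(f^\alpha\nabla\,\cdot\,)=\Delta+\alpha\nabla\log f\cdot\nabla,
\]
where $\alpha$ depends on the normalization of the graph.

Chaubet and Divol \cite{CD} determined how well this spectrum can be estimated when $M$ is smooth and \emph{known}, and $f$ has regularity $s\ge2$. The minimax rate is $n^{-\frac{s+1}{2s+d}}$ for eigenspaces (if $d\ge3$), and $n^{-\frac{4s}{4s+d}}+n^{-\frac12}$ for the mean of an isolated group of eigenvalues. In applications $M$ is unknown. The best rate we are aware of in that case is the much slower $n^{-\frac2{4+d}}$, attained by graph Laplacians \cite{GLV,D26}. This leaves three questions.
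\begin{enumerate}
\item Is there a price for not knowing $M$? It is conjectured in \cite{CD} that there is none if $M$ is smooth enough. If so, how smooth must it be?
\item What are the minimax rates when $s<2$?
\item Can individual eigenvalues be estimated at the same rate, however close they are to one another?
\end{enumerate}

We show that there is no price as soon as $M$ has regularity $\max(2,s+1)$. For $s\ge1$, this says that the metric is as regular as the density. Our estimators work for all $s>0$, and for eigenvalues they need no gap. We prove matching lower bounds on every smooth manifold. The eigenvalue rate of \cite{CD} remains valid for all $s>0$, but the eigenspace rate does not.

\subsection{Notation and geometrical context}
We fix integers $1\le d<m$ and a real number $\alpha\ne0$, and write $[k]=\{1,\dots,k\}$. The norm of $L^p$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing given by the volume measure. Sobolev spaces are denoted by $W^{k,p}$ and $H^k=W^{k,2}$, H\"older--Zygmund spaces by $\cC^t$, and H\"older spaces by $C^t$. For an integer $t\ge1$, $C^t$ stands for $C^{t-1,1}$. We write $x\lesssim y$ if $x\le Cy$, and $x\ll y$ if $x\le Cn^{-c}y$, where $C,c>0$ depend only on the fixed parameters of the statement at hand.

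For $\beta\ge2$ and $L>0$, let $\mathcal M_\beta(L)$ be the set of nonempty compact connected sets $M\subset\bar B(0,L)\subset\R^m$ with the following property. For each $x\in M$ there are a $d$-dimensional subspace $T$ and a map $\Gamma:T\to T^\perp$, with $\Gamma(0)=0$, $\dd\Gamma(0)=0$ and $\|\Gamma\|_{C^\beta}\le L$, such that $M$ coincides with $x+\operatorname{graph}\Gamma$ in the open ball $B(x,1/L)$.

For $s>0$, let $\cP_{s,\beta}(L)$ be the set of pairs $(M,f)$ where $M\in\mathcal M_\beta(L)$ and $f\ge1/L$ is a probability density on $M$ having an extension to $\R^m$ of $\cC^s$-norm at most $L$. Our statistical model is
\[
\cP_s(L)=\cP_{s,\beta}(L)\qquad\text{with}\qquad\beta=\max(2,s+1).
\]
Estimators may depend on the parameters of the model, but not on $M$.

The operator $-\Delta_f$ is defined on $L^2(f^\alpha)$ by the quadratic form $\int|\nabla u|^2f^\alpha$, which makes sense for all $s>0$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues, and let $(\phi_k)$ be real eigenfunctions, orthonormal in $L^2(f^\alpha)$. For a nonempty finite set of indices $I$, put
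\[
\gap_I=\min_{i\in I,\,j\notin I}|\lambda_i-\lambda_j|,\qquad E_I=\operatorname{span}(\phi_i)_{i\in I},\qquad\mu_I=\frac1{|I|}\sum_{i\in I}\lambda_i.
\]
Two rates will appear:
\[
r_n=n^{-\frac{4s}{4s+d}}+n^{-\frac12},\qquad\quad
r_n'=\begin{cases}n^{-\frac12}&\text{if }d=1,\\(\log n/n)^{\frac12}&\text{if }d=2,\\ n^{-\frac{s+1}{2s+d}}&\text{if }d\ge3.\end{cases}
\]

\subsection{Minimax estimation of eigenfunctions}
An estimator of $E_I$ returns $|I|$ bounded Borel functions on $\R^m$. We denote by $\hat E$ the span of their restrictions to $M$. The loss is the $L^q$-angle
\[
D_q(E,E')=\sup_{u\in E,\ \|u\|_q\le1}\dist_{L^q}(u,E')+\sup_{u\in E',\ \|u\|_q\le1}\dist_{L^q}(u,E)\ \le2.
\]
For the ranges of projectors that are uniformly bounded from $L^2$ to $L^q$, it is equivalent to the loss used in \cite{CD}.

\begin{theorem}[Eigenspaces, upper bound]\label{thm:vec}
Let $s,L,\delta>0$, let $2\le q<\infty$, and let $I$ be a nonempty finite set of indices. There are a constant $C$ and, for each $n\ge2$, an estimator $\hat E$ such that, for all $(M,f)\in\cP_s(L)$ with $\gap_I\ge\delta$,
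\[
\E[D_q(\hat E,E_I)]\le C(r_n+r_n').
\]
\end{theorem}

The lower bounds hold even if $M$ is known. Call $(M,f_0,I)$ a \emph{smooth configuration} if $M$ is a smooth closed connected $d$-dimensional submanifold, $f_0$ is a smooth positive density on $M$, and $I\subset\{1,2,\dots\}$ is nonempty and finite, with $\gap_I>0$ at $f_0$. Let $\cU_\varepsilon$ be the set of positive densities $f$ on $M$ with $\|f-f_0\|_{\cC^s}\le\varepsilon$. For $\varepsilon,\delta$ small and $L$ large, all of them satisfy $(M,f)\in\cP_s(L)$ and $\gap_I\ge\delta$.

\begin{theorem}[Eigenspaces, lower bound]\label{thm:veclow}
Let $s,\varepsilon>0$ and $2\le q<\infty$. For every smooth configuration there is $c>0$ such that, for $n$ large enough,
\[
\inf_{\hat E}\sup_{f\in\cU_\varepsilon}\E[D_q(\hat E,E_I)]\ge c(r_n+r_n').
\]
\end{theorem}

For $s\ge2$ we have $r_n\lesssim r_n'$, and $r_n'$ is the upper bound of \cite{CD}. For $d=2$ the lower bound of \cite{CD} is $n^{-1/2}$, and Theorem \ref{thm:veclow} closes the logarithmic gap. For $d\ge3$, the term $r_n$ dominates exactly when $4s^2+(3d-4)s<d$, that is, below a threshold lying between $\frac13$ and $\frac12$. In this regime, oscillations of $f$ that are too fine to be detected still move the low frequencies of the eigenfunctions, through a quadratic effect.

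\subsection{Minimax estimation of eigenvalues}

\begin{theorem}[Eigenvalues, upper bound]\label{thm:val}
Let $s,L>0$ and $K\ge1$. There are a constant $C$ and, for each $n\ge2$, estimators $\hat\lambda_1,\dots,\hat\lambda_K$ such that, for all $(M,f)\in\cP_s(L)$,
\[
\E\Big[\max_{k\in[K]}|\hat\lambda_k-\lambda_k|\Big]\le Cr_n.
\]
Suppose moreover that $s>\frac d4$. For fixed $(M,f)\in\cP_s(L)$ and $I\subset[K]$ with $\gap_I>0$,
\begin{equation}\label{eq:eff}
\frac1{|I|}\sum_{i\in I}\hat\lambda_i-\mu_I=\frac1n\sum_{j=1}^n\psi(X_j)+o_{\mathbf P}(n^{-\frac12}),\qquad\psi=\frac{\alpha f^{\alpha-1}}{|I|}\sum_{i\in I}\big(|\nabla\phi_i|^2-\lambda_i\phi_i^2\big).
\end{equation}
\end{theorem}

The function $\psi$ is centered, and it is the efficient influence function of $\mu_I$ when $M$ is known. So not knowing $M$ does not even increase the asymptotic variance.

\begin{theorem}[Eigenvalues, lower bound]\label{thm:vallow}
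Let $s,\varepsilon>0$. For every smooth configuration there is $c>0$ such that, for $n$ large enough,
\[
\inf_{\hat\mu}\sup_{f\in\cU_\varepsilon}\E|\hat\mu-\mu_I|\ge c\,r_n.
\]
\end{theorem}

The corresponding statement in \cite{CD} concerns a flat torus and $s\ge2$. Our last result is about the regularity of the manifold.

\begin{theorem}[Rough manifolds, lower bound]\label{thm:rough}
Let $s>0$, $\beta\ge\max(2,1+\frac s2)$ and $m\ge d+2$. There are $L,c>0$ such that, for $n$ large enough,
\[
\inf_{\hat\lambda}\sup_{(M,f)\in\cP_{s,\beta}(L)}\E\Big[\max_{k\in[d+1]}|\hat\lambda_k-\lambda_k|\Big]\ge c\,n^{-\frac{4(\beta-1)}d}.
\]
\end{theorem}

Suppose that $2\le\beta<s+1$, and apply the theorem with $\beta'=\max(\beta,1+\frac s2)$. As $\beta'-1<s$, we have $r_n=o(n^{-4(\beta'-1)/d})$ when $d$ is large. Hence, for $s>1$, the exponent $s+1$ is the smallest one for which Theorem \ref{thm:val} holds in all dimensions.

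\subsection{Functional estimation}
The route proposed in \cite{CD} is to estimate $M$ as in \cite{AL}, and then to use the stability of the spectrum with respect to the metric. The metric is only recovered with an error of about $n^{-(\beta-1)/d}$. For $\beta=s+1$ and large $d$, this exponent is roughly a quarter of the one we need. We therefore debias in the manifold as well as in the density.

We first transport the data to a smooth reference manifold $\Sigma$, chosen from a finite list. The unknowns become a density $\rho$ on $\Sigma$ and an embedding $\Phi:\Sigma\to\R^m$. In divergence form, the coefficients of the eigenvalue problem are pointwise functions of $\rho$ and $\nabla\Phi$. The functions $\rho$ and $\rho\Phi$ depend linearly on the law of the data, and we expand to third order in these two quantities. The difficulty is that differentiating the quotient $\Phi=(\rho\Phi)/\rho$ differentiates the density. This loss is compensated by the accuracy of a preliminary estimator of $\Phi$, which is observed without noise at the sample points.

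Several ingredients come from earlier work. The scheme of a preliminary estimator followed by a cubic Taylor expansion is that of \cite{BM,KP}, applied to eigenvalues in \cite{CD}. Our quadratic estimator follows Laurent \cite{La}, and the hyperbolic truncation of cubic terms follows \cite{RLTV,TLRV}. The use of an independent subsample in each argument appears for instance in \cite{KL}. Variances are bounded by the Gaussian argument behind the Marcinkiewicz--Zygmund theorem, and higher moments by the median trick \cite{NY}. As a result, we only need $L^p$ bounds on the multilinear terms, in place of the $\cC^s$ and Hilbert--Schmidt bounds of \cite{CD}. This is what allows small $s$ and function-valued targets. The reduction of a group of eigenvalues to a matrix pencil by contour integrals is classical \cite{Ka,SS}.

\subsection{Related work}
Garc\'ia Trillos, Li and Venkatraman \cite{GLV} proved that graph Laplacians estimate eigenpairs at the rate $n^{-2/(4+d)}$ up to logarithms, for densities of regularity slightly above two. They also proved that this rate is minimax for a loss that includes the $H^1$ error of the eigenfunction. Divol \cite{D26} removed the logarithms and extended the variance bound to general metric measure spaces. Chen and Li \cite{CL} treat unions of manifolds. They obtain, among other results, a lower bound $n^{-(s+1)/(2s+d)}$ for integer $s\ge2$; their optimal upper bound assumes that the manifolds are known. The operator in \cite{GLV,CL} is $f^{-1}\dv(f^2\nabla\,\cdot\,)$. The rates in Theorems \ref{thm:vec} and \ref{thm:val} hold for it too, since their proofs only use the smoothness and positivity of the map $\cA$ in \eqref{eq:A}.

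Central limit theorems for eigenvalues of graph Laplacians are proved in \cite{LGLS,BP}. They are not centered at the eigenvalues of the limit operator, and Bae and Polonik \cite{BP} ask whether such a centering is possible on an unknown manifold. Equation \eqref{eq:eff} achieves it, with a different estimator. For the estimation of the measure itself on an unknown manifold, see \cite{D22,TY,St}.

\subsection{Open questions}
\subsubsection*{Rougher manifolds} We do not know the minimax rate over $\cP_{s,\beta}(L)$ for a fixed $d$ and $\beta<s+1$, nor whether $\beta=s+1$ suffices when $s<1$.
\subsubsection*{Practical estimators} Our estimators use the values of $s$ and $L$, and the list of reference manifolds comes from a compactness argument. Whether a corrected graph Laplacian attains the same rates remains open.

\subsection*{Organization}
Section \ref{sec:fun} proves a general estimation theorem, which Section \ref{sec:spec} applies to the spectrum. Section \ref{sec:low} contains the lower bounds. Standard facts on function spaces and the construction of the preliminary estimators are in the appendices.

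\section{Tame functional estimation}\label{sec:fun}

In this section and the next, $\beta=\max(2,s+1)$, and $q\in(2,\infty)$ is fixed.

\subsection{Reduction to a reference manifold}
Let $n_0$ be an integer with $n/\log n\le n_0\le n/4$. Fix powers of two $N_0,\bN$ and a number $\tau$ such that
\[
N_0\asymp\Big(\frac{n_0}{\log n}\Big)^{\frac1{2s+d}},\qquad\bN\asymp N_0^\beta,\qquad\tau=\Big(\frac{\log n}{n_0}\Big)^{\frac\beta d}.\qquad\text{Then}\quad\tau\bN\ll1.
\]
The next proposition is proved in Appendix \ref{app:pilot}.

\begin{proposition}\label{prop:pilot}
There are a constant $C_0$ and a finite list of pairs $(\Sigma,\varpi)$, where $\Sigma$ is a smooth closed connected submanifold of a Euclidean space and $\varpi:\R^m\to\Sigma$ is Borel, with the following property. From $2n_0$ observations, one can select a pair of the list and construct $\rho_0:\Sigma\to\R$ and $\Phi_0:\Sigma\to\R^m$ such that, for every $(M,f)\in\cP_s(L)$, on an event $\mathcal G$ of probability at least $1-C_0/n$:
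\begin{enumerate}
\item[(i)] $\varpi|_M$ is a diffeomorphism onto $\Sigma$. Its inverse $\Phi$ and the density $\rho$ of the image of $f$ under $\varpi$ satisfy
\[
\|\rho\|_{\cC^s}\le C_0,\qquad\rho\ge1/C_0,\qquad\|\Phi\|_{C^\beta}\le C_0,\qquad|\dd\Phi(\nu)|\ge|\nu|/C_0\quad(\nu\in T\Sigma).
\]
\item[(ii)] $(\rho_0,\Phi_0)$ satisfies the same four bounds, $\|\rho-\rho_0\|_\infty\le C_0N_0^{-s}$, and $\|\Phi-\Phi_0\|_\infty\le C_0\tau$.
\end{enumerate}
Moreover $\E[\|\rho-\rho_0\|_{2q}\mathbf 1_{\mathcal G}]\le C_0n_0^{-s/(2s+d)}$.
\end{proposition}

All our losses will be bounded. We may therefore assume that $n$ is large and ignore the complement of $\mathcal G$; an estimator returns a default value whenever its construction is undefined. From now on we condition on these $2n_0$ observations and assume that $\mathcal G$ holds. The other $n_1=n-2n_0$ observations are $X_i=\Phi(Y_i)$, where the points $Y_i=\varpi(X_i)$ are observed and have density $\rho$.

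Let $\mathrm{pr}_y$ be the orthogonal projection onto $T_y\Sigma$. For $t>0$ and a matrix $Q$ that is injective on $T_y\Sigma$, define
\begin{equation}\label{eq:A}
g=\mathrm{pr}_yQ^\top Q\,\mathrm{pr}_y+(1-\mathrm{pr}_y),\qquad w=t^\alpha(\det g)^{\frac{1-\alpha}2},\qquad\cA(y,t,Q)=(wg^{-1},w).
\end{equation}
The map $\cA$ is smooth. Let $a=(A,w)=\cA(\cdot,\rho,\nabla\Phi)$. Since $\rho=(f\circ\Phi)\sqrt{\det g}$, the change of variables $\Phi$ turns the eigenvalue problem for $-\Delta_f$ into
\begin{equation}\label{eq:eig}
-\dv(A\nabla\phi)=\lambda w\phi\qquad\text{on }\Sigma.
\end{equation}
The coefficients $a_0=(A_0,w_0)=\cA(\cdot,\rho_0,\nabla\Phi_0)$ are known.

\subsection{Truncation of the coefficients}
We use the smoothing operators $\pi_N$ and the spaces $\cE_N$ of functions with frequencies at most $N$; see Appendix \ref{app:spaces}. Set
\[
e=\frac\rho{\rho_0}-1,\qquad h=\Phi-\Phi_0,\qquad v=(1+e)h.
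\]
Then $\|e\|_{\cC^s}\lesssim1$, $\|e\|_\infty\lesssim N_0^{-s}$ and $\|v\|_\infty\lesssim\tau$. By \eqref{eq:holder},
\begin{equation}\label{eq:gradh}
\|\nabla h\|_\infty\lesssim\tau^{1-1/\beta}\ll n^{-\frac s{2s+d}},\qquad\text{so that}\qquad\|a-a_0\|_\infty\lesssim N_0^{-s}.
\end{equation}
We define truncated versions of these objects by
\[
\bar e=\pi_{\bN}e,\quad\bar v=\pi_{\bN}v,\quad\bar h=\frac{\bar v}{1+\bar e},\quad\bar a=\cA\big(\cdot,\rho_0(1+\bar e),\nabla\Phi_0+\nabla\bar h\big),\quad\bar b=\bar a-a_0.
\]

\begin{lemma}\label{lem:trunc}
For dyadic $N\in[N_0,\bN]$, we have $\|v-\pi_Nv\|_\infty\lesssim N^{-\beta}+\tau N^{-s}\lesssim N^{-s-1}$. Moreover,
\[
\|\bar e-e\|_\infty\lesssim\bN^{-s},\qquad\|\bar h-h\|_\infty\lesssim\bN^{-s-1},\qquad\|\nabla(\bar h-h)\|_\infty\lesssim\bN^{-s}.
\]
\end{lemma}
\begin{proof}
The bound on $\bar e-e$ is \eqref{eq:jackson}. Let $v^N=(1+\pi_Ne)h$. By \eqref{eq:jackson} and \eqref{eq:holder},
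\[
\|v-v^N\|_\infty\lesssim\tau N^{-s},\qquad\|v^N\|_{C^\beta}\lesssim1+\tau N^{\beta-s}.
\]
Applying \eqref{eq:jackson} to $v^N$ gives the first claim, since $\tau\lesssim1/N$ and $\beta\ge s+1$. For $N=\bN$,
\[
(1+\bar e)(\bar h-h)=\pi_N(v-v^N)-(1-\pi_N)v^N.
\]
By (K1) and \eqref{eq:jackson}, the right-hand side is $O(N^{-s-1})$ and its gradient is $O(N^{-s})$. We conclude using $1+\bar e\ge\frac12$ and $\|\nabla\bar e\|_\infty\lesssim N$.
\end{proof}

\begin{definition}[Tame functional]\label{def:tame}
A $j$-linear map $G$, acting on bounded vector-valued functions on $\Sigma$, is \emph{tame with bandwidth $\Lambda$} if it takes values in $\cE_\Lambda$ and
\[
\|G[b_1,\dots,b_j]\|_p\lesssim\prod_i\|b_i\|_{p_i}\qquad\text{whenever}\quad p_i\in(1,\infty]\ \text{ and }\ \sum_i\frac1{p_i}<\frac1p<1.
\]
The constants may depend on the exponents, but not on $\Lambda$. A map $F$ from a fixed ball of $L^\infty$ around $0$ to $\cE_\Lambda$ is a \emph{tame functional with bandwidth $\Lambda$} if there are tame maps $F_1,F_2,F_3$ with this bandwidth such that
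\[
\big\|F(b)-F(0)-F_1[b]-F_2[b,b]-F_3[b,b,b]\big\|_q\lesssim\|b\|_\infty^4.
\]
Real-valued functionals are included, as maps to constant functions, with $\Lambda=1$.
\end{definition}

Any subsample $\mathcal S$ gives unbiased estimators of $e$ and $v$, namely the measures
\[
\hat e=\frac1{|\mathcal S|}\sum_{i\in\mathcal S}\frac{\delta_{Y_i}}{\rho_0(Y_i)}-1,\qquad\hat v=\frac1{|\mathcal S|}\sum_{i\in\mathcal S}\frac{X_i-\Phi_0(Y_i)}{\rho_0(Y_i)}\,\delta_{Y_i}.
\]

\begin{theorem}\label{thm:fun}
Let $F$ be a known tame functional with bandwidth $1\le\Lambda\lesssim n^{1/(2s+d)}$. There is an estimator $\hat F$ such that
\[
\big(\E\|\hat F-F(\bar b)\|_q^2\big)^{\frac12}\lesssim\Big(\frac{\Lambda^d}n\Big)^{\frac12}+\Big(\frac{\Lambda^d}{n^2}\Big)^{\frac{2s}{4s+d}}.
\]
If $F$ is real-valued and $s>\frac d4$, then in addition
\[
\hat F-F(\bar b)=F_1[\alpha a_0\,\pi_{\bN}(\hat e-e)]+Z,\qquad\E Z^2\ll n^{-1},
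\]
where $\hat e$ is computed from all $n_1$ observations.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A variance bound}
For a random function $X$ on $\Sigma$, let $\tn X$ be the $L^q$-norm of $y\mapsto(\E X(y)^2)^{1/2}$.

\begin{lemma}\label{lem:var}
Let $G$ be a tame $j$-linear map with bandwidth $\Lambda$, where $j\le3$. Let $Z_1,\dots,Z_j$ be independent square-integrable random elements of finite-dimensional spaces of bounded functions. Suppose that $\E\langle Z_1,u\rangle^2\le\sigma_1^2\|u\|_2^2$ for all $u$, and that $\sup_y\E|Z_i(y)|^2\le\sigma_i^2$ for $i\ge2$. Then
\[
\tn{G[Z_1,\dots,Z_j]}\lesssim\Lambda^{d/2}\sigma_1\cdots\sigma_j.
\]
The same holds with any other argument in the role of the first.
\end{lemma}
\begin{proof}
Let $X=G[Z_1,\dots,Z_j]$. By independence, $\E X(y)^2$ depends only on the tensors $\E[Z_i\otimes Z_i]$. We may thus replace $Z_2,\dots,Z_j$ by independent centered Gaussian elements with the same tensors. Then $\E\|Z_i\|_{4q}^2\lesssim\sigma_i^2$ for $i\ge2$.

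Let $\frac1r=\frac12-\frac1q$. By duality, $\tn X^2$ is the supremum of $\E\|\omega X\|_2^2$ over deterministic $\omega$ with $\|\omega\|_r\le1$. Fix $\omega$, and let $\Psi$ be an independent centered Gaussian function with covariance operator $\pi_\Lambda\omega^2\pi_\Lambda$. As $\pi_\Lambda X=X$, we have $\E\|\omega X\|_2^2=\E\langle X,\Psi\rangle^2$. By (K1) and Schur's test, the function
\[
y\mapsto\E\Psi(y)^2=\int K_\Lambda(y,y')^2\omega(y')^2\dd y'
\]
has $L^{r/2}$-norm $\lesssim\Lambda^d$. Since $\Psi$ is Gaussian, it follows that $\E\|\Psi\|_r^2\lesssim\Lambda^d$.

We have $\frac12+\frac{j-1}{4q}<1-\frac1r<1$. By tameness, the linear form $u\mapsto\langle G[u,Z_2,\dots,Z_j],\Psi\rangle$ has norm $\lesssim\|\Psi\|_r\prod_{i\ge2}\|Z_i\|_{4q}$ on $L^2$. Integrating first over $Z_1$, we get
\[
\E\langle X,\Psi\rangle^2\lesssim\sigma_1^2\,\E\|\Psi\|_r^2\prod_{i\ge2}\E\|Z_i\|_{4q}^2\lesssim\Lambda^d\sigma_1^2\cdots\sigma_j^2.\qedhere
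\]
\end{proof}

\subsection{Taylor expansion}
Consider the three fields
\[
\xi=(\bar e,\nabla\bar v),\qquad\eta=\bN\bar v,\qquad\zeta=\bN^{-1}\nabla\bar e.
\]
They are linear in $(e,v)$, and
\begin{equation}\label{eq:quot}
\nabla\bar h=\frac{\nabla\bar v}{1+\bar e}-\frac{\eta\otimes\zeta}{(1+\bar e)^2}.
\end{equation}
Write $\pi_{\bN}=\pi_{N_0}+\sum_{N_0<N\le\bN}(\pi_N-\pi_{N/2})$, with $N$ dyadic. This splits each field into $O(\log n)$ \emph{blocks} $\xi_N,\eta_N,\zeta_N$, where $N_0\le N\le\bN$. By Lemma \ref{lem:trunc}, (K2) and (K3),
\begin{equation}\label{eq:blocks}
\|\xi_N\|_\infty\lesssim N^{-s},\qquad\|\eta_N\|_\infty\lesssim\bN N^{-\beta}+N^{-s},\qquad\|\zeta_N\|_\infty\lesssim\frac{N^{1-s}}{\bN}\le N^{-s}.
\end{equation}

A \emph{piece} is a sum of consecutive blocks of one field, and its \emph{frequency} is the largest $N$ involved. Pieces of $\xi$ and $\zeta$ are $O(N_0^{-s})$ by \eqref{eq:blocks}. Pieces of $\eta$ are $O(\tau\bN)$ because $\|v\|_\infty\lesssim\tau$. So every piece has supremum norm $\ll1$. Checking the cases $s\ge1$ and $s<1$ separately, we also find $N^{1-s}/\bN\lesssim N_0^{-2s}$. Hence
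\[
\|\xi\|_\infty\lesssim N_0^{-s},\qquad\|\eta\otimes\zeta\|_\infty\lesssim\tau\bN N_0^{-2s}\log n\lesssim N_0^{-2s}.
\]

By \eqref{eq:quot}, $\bar b(y)$ is a known smooth function of $\xi(y)$ and $\eta(y)\otimes\zeta(y)$. This function vanishes at the origin, and its derivatives near the origin are bounded uniformly in $y$. We expand it and insert the result into the expansion of $F$. By H\"older's inequality, tameness is preserved when an argument is replaced by a pointwise product with bounded coefficients. We obtain known tame maps such that
\begin{equation}\label{eq:taylor}
F(\bar b)=F(0)+G_1[\xi]+G_2[\xi,\xi]+G_2'[\eta,\zeta]+G_3[\xi,\xi,\xi]+G_3'[\xi,\eta,\zeta]+O_{L^q}(N_0^{-4s}).
\end{equation}

Let $\sigma=(\Lambda^d/n)^{1/2}$, and let $N_*\asymp(n^2/\Lambda^d)^{1/(4s+d)}$ be a power of two. The bound to be proved is $\sigma+N_*^{-2s}$. As $n^{1/(2s+d)}\lesssim N_*\lesssim n^{2/(4s+d)}$, we have
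\begin{equation}\label{eq:Nstar}
N_0\le N_*\ll N_0^2\lesssim\bN,\qquad\sigma\,(N_*^d/n)^{1/2}\asymp N_*^{-2s}.
\end{equation}
In particular, the remainder in \eqref{eq:taylor} is $\ll N_*^{-2s}$.

For a piece $u$ of frequency $N$, let $\hat u$ be the unbiased estimator obtained by substituting $(\hat e,\hat v)$ for $(e,v)$, with a subsample of size $\asymp n$. By (K1), the operators $\pi_N$ and $N^{-1}\nabla\pi_N$ are bounded on $L^2$, and their kernels have squared $L^2$-norm $O(N^d)$ in the second variable. Since $\|h\|_\infty\lesssim\tau$, this gives
\begin{equation}\label{eq:noise}
\E\langle\hat u-u,u'\rangle^2\lesssim\frac{\kappa^2}n\|u'\|_2^2\quad\text{for all }u',\qquad\sup_y\E|\hat u(y)-u(y)|^2\lesssim\frac{\kappa^2N^d}n.
\end{equation}
Here one can always take $\kappa=1$. One can take $\kappa=\tau\bN\ll1$ for $\eta$ and for the component $\nabla\bar v$ of $\xi$.

We split the data into three parts of size $\asymp n$. In an expression $G[\hat u_1,\dots,\hat u_j]$ with $j\ge2$, the $i$th argument is always computed from the $i$th part. The expectation is then $G[u_1,\dots,u_j]$. The fluctuation is the sum, over nonempty $J\subset[j]$, of the terms $G_J$ having $\hat u_i-u_i$ in the positions $i\in J$ and $u_i$ elsewhere. By Lemma \ref{lem:var} and \eqref{eq:noise}, for any $i_0\in J$,
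\begin{equation}\label{eq:fluct}
\tn{G_J}\lesssim\sigma\prod_{i\in J}\kappa_i\prod_{i\in J\setminus\{i_0\}}\Big(\frac{N_i^d}n\Big)^{\frac12}\prod_{i\notin J}\|u_i\|_\infty,
\end{equation}
where $N_i$ is the frequency of $u_i$. We always choose $i_0$ with the largest frequency in $J$.

\subsection{Estimation of the linear and quadratic terms}
We estimate $G_1[\xi]$ by $G_1[\hat\xi]$, using all the data. The error has norm $\tn\cdot\lesssim\sigma$. Since $\rho_0\,\partial_t\cA(\cdot,\rho_0,\nabla\Phi_0)=\alpha a_0$, the component $\bar e$ contributes $F_1[\alpha a_0\pi_{\bN}(\hat e-e)]$ to this error. The component $\nabla\bar v$ contributes a term of norm $\lesssim\tau\bN\sigma\ll\sigma$.

For $G_2$, write $\xi=\xi^-+\xi^+$, where $\xi^-$ collects the blocks with $N\le N_*$. We use
\[
G_2[\hat\xi^-,\hat\xi]+G_2[\hat\xi^+,\hat\xi^-].
\]
The bias is $\|G_2[\xi^+,\xi^+]\|_q\lesssim N_*^{-2s}$. By \eqref{eq:fluct} and \eqref{eq:Nstar}, the terms with $|J|=1$ are $\ll\sigma$, and those with $|J|=2$ are $\lesssim N_*^{-2s}$.

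For $G_2'$, we split at a dyadic frequency $N'\asymp N_*\log n$ instead, and use $G_2'[\hat\eta^-,\hat\zeta]+G_2'[\hat\eta^+,\hat\zeta^-]$. The same fluctuation bounds hold, because for $|J|=2$ the factor $\kappa=\tau\bN$ absorbs the logarithm. By \eqref{eq:blocks}, the bias is at most of order
\[
\|\eta^+\|_\infty\|\zeta^+\|_\infty\lesssim(N')^{-2s}+(N')^{-\beta}\sum_{N'<N\le\bN}N^{1-s}.
\]
If $s\ge1$, the last term is $\lesssim(N')^{-2s}\log n$. If $s<1$, it is $\lesssim(N')^{-2}N_0^{2-2s}\le(N')^{-2s}$. In both cases the bias is $\lesssim N_*^{-2s}$.

\subsection{Estimation of the cubic terms}
Expand $G_3[\xi,\xi,\xi]$ and $G_3'[\xi,\eta,\zeta]$ into blocks. This gives $O(\log^3n)$ terms, indexed by triples $(N_1,N_2,N_3)$. We \emph{keep} a triple if the product of its two smallest entries is at most $N_0N_*$, and we estimate the corresponding term without bias. The other terms are estimated by zero. It suffices to show that each error is $\ll\sigma+N_*^{-2s}$.

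In a kept triple, the two smallest entries are at most $N_*$. Every block has norm $\ll1$, so \eqref{eq:fluct} gives $\tn{G_J}\ll\sigma$ for $|J|=1$ and $\tn{G_J}\ll N_*^{-2s}$ for $|J|=2$. For $|J|=3$ it gives
\[
\tn{G_J}\lesssim\sigma\frac{(N_0N_*)^{d/2}}n\asymp N_*^{-2s}\Big(\frac{N_0^d}n\Big)^{\frac12}\ll N_*^{-2s}.
\]

In a discarded triple, all three pairwise products exceed $N_0N_*$. By \eqref{eq:blocks}, the corresponding term has $L^q$-norm $\lesssim(N_1N_2N_3)^{-s}+H$, where $H=N_1^{-s}N_2^{-\beta}N_3^{1-s}$. Since $N_*\ll N_0^2$,
\[
(N_1N_2N_3)^{-s}\le(N_0N_*)^{-3s/2}\ll N_*^{-2s}.
\]
To bound $H$, we distinguish three cases. If $s\ge2$, then
\[
H=(N_1N_2)^{-\frac s2-1}(N_2N_3)^{-\frac s2}(N_1N_3)^{-\frac s2+1}\le(N_0N_*)^{-3s/2}.
\]
If $1\le s<2$, then
\[
H=(N_1N_2)^{-s}(N_2N_3)^{1-s}N_2^{s-2}\le(N_0N_*)^{1-2s}N_0^{s-2}=N_*^{-2s}\cdot N_*N_0^{-s-1}.
\]
If $s<1$, then $\beta=2$ and $N_3\lesssim N_0^2$, so
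\[
H=(N_1N_2)^{-s}N_2^{s-2}N_3^{1-s}\lesssim(N_0N_*)^{-s}N_0^{s-2}N_0^{2-2s}=N_*^{-s}N_0^{-2s}.
\]
In each case $H\ll N_*^{-2s}$ by \eqref{eq:Nstar}.

\subsection{End of the proof of Theorem \ref{thm:fun}}
Let $\tilde F$ be the sum of $F(0)$ and of the estimators above. We have shown that $\tn{\tilde F-F(\bar b)}\lesssim\sigma+N_*^{-2s}$. Apart from $F_1[\alpha a_0\pi_{\bN}(\hat e-e)]$, every contribution is either $\ll\sigma$ or $\lesssim N_*^{-2s}$. For real-valued $F$ we take $\hat F=\tilde F$. This proves both claims, because $N_*^{-2s}\ll n^{-1/2}$ when $\Lambda=1$ and $s>\frac d4$.

In general, fix an integer $l>q/2$. Compute $2l-1$ independent copies of $\tilde F$ from disjoint subsamples of equal size, and let $\hat F$ be their pointwise median. Let $\varsigma(y)^2$ be the mean squared error of one copy at $y$. If the error of the median at $y$ exceeds $t\varsigma(y)$, then so does the error of at least $l$ copies. By Chebyshev's inequality, this has probability at most $2^{2l-1}t^{-2l}$. Hence $\E|\hat F(y)-F(\bar b)(y)|^q\lesssim\varsigma(y)^q$, and we integrate in $y$.\qed

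\section{Spectral estimation on an unknown manifold}\label{sec:spec}

We have $\beta(s+\min(s,1))\ge4s$, and $\frac1{2s+d}>\frac1{4s+d}$. So we can fix $0<\gamma<\min(s,1)$ such that
\begin{equation}\label{eq:gamma}
\bN^{-s-\gamma}\ll n^{-\frac{4s}{4s+d}}.
\end{equation}

\subsection{Resolvent estimates}
Let $b=(b_A,b_w)$ consist of a bounded symmetric matrix field and a bounded function. For $z\in\mathbb C$, define $\cL_b=\cL_b(z)$ by
\[
\langle\cL_bu,u'\rangle=\int(b_A\nabla u\cdot\nabla u'-z\,b_w\,uu').
\]
For bounded $z$ and $1<p<\infty$, H\"older's inequality gives
\begin{equation}\label{eq:Lb}
\|\cL_bu\|_{W^{-1,p}}\lesssim\|b\|_{p_1}\|u\|_{W^{1,p_2}}\qquad\text{if}\quad\frac1{p_1}+\frac1{p_2}\le\frac1p.
\end{equation}
We call coefficients $a'=(A',w')$ \emph{admissible} if $A'\gtrsim1$, $w'\gtrsim1$ and $\|a'\|_{C^\gamma}\lesssim1$. Both $a$ and $a_0$ are admissible. We write $\lambda_k(a')$ for the eigenvalues of \eqref{eq:eig} with coefficients $a'$, and $R_{a'}=\cL_{a'}(z)^{-1}$. If the eigenfunctions $\phi'_k$ are orthonormal in $L^2(w')$, then
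\begin{equation}\label{eq:res}
R_{a'}\varphi=\sum_k\frac{\langle\varphi,\phi'_k\rangle}{\lambda_k(a')-z}\,\phi'_k.
\end{equation}

We use two Calder\'on--Zygmund estimates, transferred to $\Sigma$ by a partition of unity. Their constants depend on $A'$ only through its ellipticity bounds and its modulus of continuity. First, if $u\in H^1$ and $2\le p<\infty$, then by \cite[Section 7.1]{GM}
\begin{equation}\label{eq:CZ1}
\|u\|_{W^{1,p}}\lesssim\|\dv(A'\nabla u)\|_{W^{-1,p}}+\|u\|_{H^1}.
\end{equation}
Second, if $u\in W^{2,p}$ and $1<p<\infty$, then by \cite[Theorem 9.11]{GT}
\begin{equation}\label{eq:CZ2}
\|u\|_{W^{2,p}}\lesssim\|\operatorname{tr}(A'\nabla^2u)\|_p+\|u\|_{W^{1,p}}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $a'$ be admissible and let $1<p<\infty$. Suppose that $|z|\lesssim1$ and $\inf_k|z-\lambda_k(a')|\gtrsim1$. Then $\|R_{a'}\|_{W^{-1,p}\to W^{1,p}}\lesssim1$. If $a'$ is smooth, then also $\|R_{a'}\|_{L^p\to W^{2,p}}\lesssim\|a'\|_{C^1}$. Finally, $\|\phi'_k\|_{W^{1,p}}\lesssim1$ for each fixed $k$.
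\end{lemma}
\begin{proof}
For $p=2$, the first bound follows from \eqref{eq:res}, because $(1+\lambda_k(a'))/|\lambda_k(a')-z|\lesssim1$. For $p>2$, the function $u=R_{a'}\varphi$ solves $-\dv(A'\nabla u)=\varphi+zw'u$. If $u\in W^{1,p_0}$, then $w'u\in L^{p_0}\subset W^{-1,p_1}$ for all finite $p_1$ with $\frac1{p_1}\ge\frac1{p_0}-\frac1d$. So finitely many applications of \eqref{eq:CZ1} give the bound. The case $p<2$ follows by duality, as $R_{a'}$ is symmetric. The same iteration applies to $\phi_k'$, whose eigenvalue is bounded by the min-max principle. If $a'$ is smooth and $\varphi\in L^p$, then $u\in W^{2,p}$, and the equation gives $\|\operatorname{tr}(A'\nabla^2u)\|_p\lesssim\|\varphi\|_p+\|a'\|_{C^1}\|u\|_{W^{1,p}}$. We conclude with \eqref{eq:CZ2}.
\end{proof}

\subsection{Perturbation theory for a group of eigenvalues}\label{sec:pert}
Let $(\lambda_k^0,\phi_k^0)$ be the eigenpairs for $a_0$. Let $I$ be a set of indices with $\max I\lesssim1$ and $\gap_I(a_0)\gtrsim1$. Let $\Upsilon$ be the positively oriented boundary of the union of the discs with centers $\lambda_i^0$, $i\in I$, and radius $\frac12\min(1,\gap_I(a_0))$.

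By the min-max principle, $\lambda_k(a_0+b)=(1+O(\|b\|_\infty))\lambda_k^0$ uniformly in $k$. So, for $b$ in a small fixed ball of $L^\infty$, the contour stays away from the spectrum of $a_0+b$, and it encloses exactly the eigenvalues with indices in $I$. For $i,j\in I$ and $l\in\{0,1\}$, define
\[
U_i^l(b)=-\frac1{2\pi\ii}\oint_\Upsilon z^lR_{a_0+b}(w_0\phi_i^0)\,\dd z,\qquad S_{ij}^l(b)=\langle U_i^l(b),w_0\phi_j^0\rangle.
\]
Note that $U_i^0(0)=\phi_i^0$, $S^0(0)=\mathrm{Id}$ and $S^1(0)=\operatorname{diag}(\lambda_i^0)$.

\begin{proposition}\label{prop:pert}
The following holds for $b$ in a small fixed ball of $L^\infty$.
\begin{enumerate}
\item[(i)] Each $U=U_i^l$ has an expansion $U(b)=U(0)+\sum_{j=1}^3U_{(j)}[b,\dots,b]+O_{W^{1,q}}(\|b\|_\infty^4)$, where
\[
\|U_{(j)}[b_1,\dots,b_j]\|_{W^{1,p}}\lesssim\prod_k\|b_k\|_{p_k}\qquad\text{if}\quad\sum_k\frac1{p_k}<\frac1p<1.
\]
Moreover $\|U(b)-U(0)\|_{W^{1,q}}\lesssim\|b\|_{2q}$. In particular, each $S_{ij}^l$ is a tame functional.
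\item[(ii)] The functions $U_i^0(b)$, $i\in I$, form a basis of $E_I(a_0+b)$. The matrices $S^0(b)$ and $S^1(b)$ are symmetric, and the eigenvalues of $(S^0)^{-1/2}S^1(S^0)^{-1/2}$ are the $\lambda_i(a_0+b)$, $i\in I$.
\item[(iii)] The differential of $b\mapsto\mu_I(a_0+b)$ at $0$ is
\begin{equation}\label{eq:HF}
b\mapsto\frac1{|I|}\sum_{i\in I}\int\big(b_A\nabla\phi_i^0\cdot\nabla\phi_i^0-\lambda_i^0b_w(\phi_i^0)^2\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R_0=R_{a_0}$. By Lemma \ref{lem:res} and \eqref{eq:Lb}, the series $R_{a_0+b}=\sum_j(-R_0\cL_b)^jR_0$ converges geometrically, as a series of operators from $W^{-1,q}$ to $W^{1,q}$. As $R_0(w_0\phi_i^0)=\phi_i^0/(\lambda_i^0-z)$, this gives the expansion, with
\[
U_{(j)}[b_1,\dots,b_j]=\frac{(-1)^j}{2\pi\ii}\oint_\Upsilon\frac{z^l}{z-\lambda_i^0}\,R_0\cL_{b_1}\cdots R_0\cL_{b_j}\phi_i^0\,\dd z.
\]
These functions are real, since $\Upsilon$ is symmetric under conjugation. Let $\frac1r=\frac1p-\sum_k\frac1{p_k}$. Starting from $\phi_i^0\in W^{1,r}$, we apply \eqref{eq:Lb} and Lemma \ref{lem:res} alternately. All the exponents met lie in $[p,r]\subset(1,\infty)$, and the multilinear bound follows. The last bound in (i) follows in the same way from $R_{a_0+b}-R_0=-R_{a_0+b}\cL_bR_0$.

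Let $(\lambda_k,\phi_k)$ be the eigenpairs for $a_0+b$, and let $O_{ik}=\langle w_0\phi_i^0,\phi_k\rangle$ for $i,k\in I$. By \eqref{eq:res}, $U_i^l=\sum_{k\in I}\lambda_k^lO_{ik}\phi_k$, where $\lambda_k^l$ is here the $l$th power. Hence $S^0=OO^\top$ and $S^1=O\operatorname{diag}(\lambda_k)O^\top$. As $S^0$ is close to $\mathrm{Id}$, the matrix $O$ is invertible, and $(S^0)^{-1/2}O$ is orthogonal. This proves (ii).

By (ii), $|I|\mu_I=\operatorname{tr}(S^1(S^0)^{-1})$. Its differential at $0$ is $\sum_i(\dd S_{ii}^1-\lambda_i^0\dd S_{ii}^0)$. Applied to $b$, the $i$th term equals $\frac1{2\pi\ii}\oint_\Upsilon\langle\cL_b(z)\phi_i^0,\phi_i^0\rangle(z-\lambda_i^0)^{-1}\dd z$, which gives (iii).
\end{proof}

\subsection{The truncation error}
Lemma \ref{lem:trunc} gives $\|\bar a-a\|_\infty\lesssim\bN^{-s}$, which is not always small enough. We gain a further factor because $\bar a-a$ oscillates.

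\begin{lemma}\label{lem:weak}
For $U=U_i^l$, we have $\|U(\bar b)-U(a-a_0)\|_q\lesssim\bN^{-s-\gamma}$.
\end{lemma}
\begin{proof}
Write $N=\bN$, $\theta^N=\pi_N(\rho,\nabla\Phi)$, $a^N=\cA(\cdot,\theta^N)$ and $R^N=R_{a^N}$. By \eqref{eq:jackson}, $a^N$ is admissible and $\|a^N-a\|_\infty\lesssim N^{-\gamma}$. Moreover, $\theta^N$, $a^N$ and $\pi_N\rho_0$ have $C^1$-norm $\lesssim N^{1-\gamma}$. By Lemma \ref{lem:trunc} and Taylor's formula,
\[
\bar a-a=b'+O_{L^\infty}(N^{-s-\gamma}),\qquad b'=\partial_{(t,Q)}\cA(\cdot,\theta^N)\big[(\pi_N\rho_0)(\bar e-e),\ \nabla(\bar h-h)\big].
\]
For $z\in\Upsilon$, the operators $R_{\bar a}$, $R_a$ and $R^N$ are bounded from $W^{-1,q}$ to $W^{1,q}$, and they differ by $O(N^{-\gamma})$. Therefore, in this operator norm,
\[
R_{\bar a}-R_a=-R_{\bar a}\cL_{\bar a-a}R_a=-R^N\cL_{b'}R^N+O(N^{-s-\gamma}).
\]

Let $q'$ be the conjugate exponent of $q$, and let $\|\varphi\|_{q'}\le1$. Put $u=R^N(w_0\phi_i^0)$ and $u'=R^N\varphi$. It remains to bound
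\[
\langle\cL_{b'}u,u'\rangle=\int\Psi_1(\bar e-e)+\int\Psi_2\cdot\nabla(\bar h-h).
\]
The components of $\Psi=(\Psi_1,\Psi_2)$ are sums of products of three factors: a smooth function of $(y,\theta^N,\pi_N\rho_0)$, a component of $(u,\nabla u)$, and a component of $(u',\nabla u')$. By Lemma \ref{lem:res}, these factors are $O(1)$ in $L^\infty$, $L^{2q}$ and $L^{q'}$ respectively, and their gradients are $O(N^{1-\gamma})$ in the same spaces. Hence $\|\Psi\|_{W^{1,p}}\lesssim N^{1-\gamma}$, where $\frac1p=1-\frac1{2q}$.

Since $\pi_{N/2}(\bar e-e)=0$, we may replace $\Psi_1$ by $(1-\pi_{N/2})\Psi_1$. By (K2), the first integral is then $O(N^{-1}N^{1-\gamma}N^{-s})$. After an integration by parts, the second is $O(N^{1-\gamma}\|\bar h-h\|_\infty)=O(N^{-s-\gamma})$.
\end{proof}

\subsection{Upper bound for the estimation of eigenspaces}
\begin{proof}[Proof of Theorem \ref{thm:vec}]
Take $n_0=\lfloor n/4\rfloor$, and let $b=a-a_0$. By \eqref{eq:gradh}, $\gap_I(a_0)\ge\delta/2$, so Section \ref{sec:pert} applies. Fix $i\in I$ and write $U=U_i^0$.

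Let $\Lambda_0\asymp n^{1/(2s+d)}$ be a power of two. With the dyadic projections $P_\Lambda$ of Appendix \ref{app:spaces}, set
\[
F_\Lambda=\Lambda\,(P_{\Lambda/2}+P_\Lambda+P_{2\Lambda})U\qquad\text{for dyadic }1\le\Lambda\le\Lambda_0.
\]
By Proposition \ref{prop:pert}(i) and (K2), $F_\Lambda$ is tame with bandwidth $4\Lambda$. Also $\Lambda^{-1}P_\Lambda F_\Lambda=P_\Lambda U$. Let $\hat F_\Lambda$ be the estimator of Theorem \ref{thm:fun}, and put
\[
\hat U_i=(1-\pi_{\Lambda_0})\phi_i^0+\sum_{\Lambda\le\Lambda_0}\Lambda^{-1}P_\Lambda\hat F_\Lambda.
\]
The error $\hat U_i-U(b)$ equals
\[
(1-\pi_{\Lambda_0})\big(U(0)-U(b)\big)+\pi_{\Lambda_0}\big(U(\bar b)-U(b)\big)+\sum_{\Lambda\le\Lambda_0}\Lambda^{-1}P_\Lambda\big(\hat F_\Lambda-F_\Lambda(\bar b)\big).
\]

The first term has $L^q$-norm $\lesssim\Lambda_0^{-1}\|b\|_{2q}\lesssim\Lambda_0^{-1}(\|\rho-\rho_0\|_{2q}+\|\nabla h\|_\infty)$. By Proposition \ref{prop:pilot} and \eqref{eq:gradh}, its expectation on $\mathcal G$ is $\lesssim\Lambda_0^{-s-1}\lesssim r_n'$. The second term is $\lesssim r_n$ by Lemma \ref{lem:weak} and \eqref{eq:gamma}. By (K4) and Theorem \ref{thm:fun}, the expected squared norm of the third term is at most of order
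\[
\frac1n\sum_{\Lambda\le\Lambda_0}\Lambda^{d-2}+\sum_{\Lambda\le\Lambda_0}\Lambda^{-2}\Big(\frac{\Lambda^d}{n^2}\Big)^{\frac{4s}{4s+d}}.
\]
The first sum is of order $(r_n')^2$. The second is geometric. If its ratio is less than one, it is $\lesssim r_n^2$. Otherwise it is at most $O(\log n)$ times its last term, which is of order $\Lambda_0^{-2-4s}$; so it is $\lesssim\Lambda_0^{-2-2s}\lesssim(r_n')^2$. Altogether,
\[
\E\big[\|\hat U_i-U_i^0(b)\|_q\mathbf 1_{\mathcal G}\big]\lesssim r_n+r_n'.
\]
This holds for all $2<q<\infty$, hence also for $q=2$.

We return the functions $\hat U_i\circ\varpi$, $i\in I$. Composition with $\Phi$ changes $L^q$-norms by a bounded factor. The $U_i^0(b)$ form a basis of $E_I(a)$, and $\|\sum_ic_iU_i^0(b)\|_q\asymp|c|$ because $S^0(b)$ is close to $\mathrm{Id}$. It follows that $D_q(\hat E,E_I)\lesssim\max_i\|\hat U_i-U_i^0(b)\|_q$ when the right-hand side is small. Otherwise the same bound holds because $D_q\le2$.
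\end{proof}

\subsection{Upper bound for the estimation of eigenvalues}
\begin{proof}[Proof of Theorem \ref{thm:val}]
Take $n_0=\lceil n/\log n\rceil$, and let $b=a-a_0$. By the min-max principle, $\lambda_k(a)$ and $\lambda_k^0$ are comparable to the eigenvalues of the Laplacian of $\Sigma$. So there are constants $C_1$ and $K'$, uniform over the model, such that $\lambda_K\le C_1$ and $\lambda_{K'+1}^0\ge\lambda_K^0+1$. Let $k\in\{K,\dots,K'\}$ be the first index with $\lambda_{k+1}^0-\lambda_k^0\ge1/K'$. We apply Section \ref{sec:pert} to the set $\{0,\dots,k\}$.

Estimate the entries of $S=(S^0,S^1)$ on and above the diagonal by Theorem \ref{thm:fun}, and complete by symmetry. With Lemma \ref{lem:weak} and \eqref{eq:gamma}, we obtain $\E|\hat S-S(b)|\lesssim r_n$. If $\hat S^0\ge\frac12$, let $\hat\lambda_0\le\dots\le\hat\lambda_k$ be the eigenvalues of $(\hat S^0)^{-1/2}\hat S^1(\hat S^0)^{-1/2}$, clipped to $[-1,C_1+1]$. Otherwise set them to zero. By Weyl's inequality, the ordered eigenvalues are Lipschitz functions of $\hat S$ on a fixed neighborhood of $S(b)$. Outside this neighborhood the error is bounded. By Proposition \ref{prop:pert}(ii), we get
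\[
\max_{i\in[K]}|\hat\lambda_i-\lambda_i|\lesssim|\hat S-S(b)|,
\]
which proves the first claim.

Now let $s>\frac d4$, and fix $(M,f)$ and $I\subset[K]$ with $\gap_I>0$. For large $n$, the mean of the eigenvalues with indices in $I$ is a smooth function of the two matrices on a fixed neighborhood of $S(0)$, with bounded derivatives. We have $\hat S-S(b)=O_{\mathbf P}(n^{-1/2})$ and $S(b)-S(0)\to0$. Up to $o_{\mathbf P}(n^{-1/2})$, the left-hand side of \eqref{eq:eff} is therefore the differential of this function at $S(0)$, applied to $\hat S-S(b)$. By the second part of Theorem \ref{thm:fun} and the chain rule, this is \eqref{eq:HF} evaluated at $\alpha a_0\pi_{\bN}(\hat e-e)$, again up to $o_{\mathbf P}(n^{-1/2})$. The result is the centered empirical mean of $\psi_0(Y_j)$ over the $n_1$ observations, where
\[
\psi_0=\frac1{\rho_0}\,\pi_{\bN}\Big[\frac\alpha{|I|}\sum_{i\in I}\big(A_0\nabla\phi_i^0\cdot\nabla\phi_i^0-\lambda_i^0w_0(\phi_i^0)^2\big)\Big].
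\]

We claim that $\|\psi_0-\psi\circ\Phi\|_2\to0$ uniformly on $\mathcal G$. Take any sequence of preliminary estimators satisfying Proposition \ref{prop:pilot}(ii); we may assume that $(\Sigma,\varpi)$ is fixed. Then $a_0\to a$ uniformly and $\lambda_i^0\to\lambda_i$. By Lemma \ref{lem:res}, the $\phi_i^0$ converge uniformly along a subsequence. Since $\phi_i^0=(\lambda_i^0+1)\cL_{a_0}(-1)^{-1}(w_0\phi_i^0)$, they also converge in $W^{1,4}$, and their limits are orthonormal eigenfunctions for $a$. The function $\psi$ does not depend on the choice of these eigenfunctions, and $w/\rho=(f\circ\Phi)^{\alpha-1}$. As $\pi_{\bN}\to\mathrm{Id}$ strongly on $L^2$, the claim follows.

We may thus replace $\psi_0(Y_j)$ by $\psi(X_j)$. Since $n_1/n\to1$, we may also average over all $n$ observations. Both changes have variance $o(1/n)$, which proves \eqref{eq:eff}. Finally, \eqref{eq:HF} at the base point $a$ shows that the derivative of $\mu_I$ along $f(1+tu)$ is $\int\psi uf$. So $\psi$ is the efficient influence function.
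\end{proof}

\section{Minimax lower bounds}\label{sec:low}

Fix a smooth configuration $(M,f_0,I)$. We use Section \ref{sec:pert} with $\Sigma=M$, $w_0=f_0^\alpha$ and $a_0=(w_0\mathrm{Id},w_0)$. We write $(\lambda_k,\phi_k)$ for the eigenpairs at $f_0$, and $(u,u')=\int uu'f_0$. Densities are written $f=f_0(1+e)$, and all spectral quantities are viewed as functions of $e$. We may assume that $\varepsilon$ is small. We use the classical pseudodifferential calculus \cite{Ta}. In particular, $R_0=R_{a_0}$ has order $-2$ and principal symbol $1/(w_0|\nu|^2)$, where $\nu$ is the cotangent variable.

\subsection{A lower bound for functionals with a pseudodifferential Hessian}
Around any point $x_0$ we use a chart in which $f_0\,\dd\mathrm{vol}$ is the Lebesgue measure. It is obtained from an arbitrary chart by changing one coordinate. For $\chi\in C_c^\infty((0,1)^d)$, set $\chi_{x,N}=N^{d/2}\chi(N(\cdot-x))$.

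\begin{lemma}\label{lem:packet}
Let $Q$ be a real classical pseudodifferential operator of order zero. Suppose that its principal symbol $\sigma$ is real and even in $\nu$, and that $\sigma(x_0,\cdot)\not\equiv0$. There are a real $\chi\in C_c^\infty((0,1)^d)$ with $\int\chi=0$ and $\int\chi^2=1$, a ball $\mathcal B$ around $x_0$, and a choice of sign, such that $\pm(Q\chi_{x,N},\chi_{x,N})\gtrsim1$ for all $x\in\mathcal B$ and all large $N$.
\end{lemma}
\begin{proof}
Let $\tilde\sigma$ be the full symbol of $Q$ in the chart, and let $\mathcal F$ be the Fourier transform. Up to $o(1)$, the quantity $(Q\chi_{x,N},\chi_{x,N})$ equals
\[
(2\pi)^{-d}\iint\exp(\ii y\cdot\nu)\,\tilde\sigma(x+y/N,N\nu)\,\mathcal F\chi(\nu)\,\chi(y)\,\dd\nu\,\dd y.
\]
By dominated convergence, this tends to $(2\pi)^{-d}\int\sigma(x,\nu)|\mathcal F\chi(\nu)|^2\dd\nu$, locally uniformly in $x$. Choose $\nu_0$ with $\sigma(x_0,\nu_0)\ne0$, and let $\chi=\nu_0\cdot\nabla\big(\chi_0(y)\cos(R\nu_0\cdot y)\big)$ for a nonzero bump function $\chi_0$. For large $R$, the measure $|\mathcal F\chi|^2$ concentrates near $\pm R\nu_0$, so the limit is nonzero at $x_0$. We normalize $\chi$ and conclude by continuity in $x$.
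\end{proof}

The \emph{packets of level $N$} are the functions $\chi_{x,N}$ with $x\in\mathcal B\cap N^{-1}\mathbb Z^d$. There are $\asymp N^d$ of them. They have disjoint supports and are orthonormal for $(\cdot,\cdot)$. Any signed sum of them has $C^t$-norm $\lesssim N^{t+d/2}$ for every $t\ge0$.

We say that a real functional $\mathrm T$ \emph{has symbol $\sigma$} if
\[
\mathrm T(e)=\mathrm T(0)+(\ell,e)+(Qe,e)+O(\|e\|_\infty^3),
\]
where $\ell$ is smooth and $Q$ is a real classical pseudodifferential operator of order zero, whose principal symbol $\sigma$ is real and even. The next lemma uses the random sign mixtures of \cite{BR,BM}.

\begin{lemma}\label{lem:quad}
If $\mathrm T$ has a symbol that is not identically zero, then for large $n$,
\[
\inf_{\hat{\mathrm T}}\sup_{f\in\cU_\varepsilon}\E|\hat{\mathrm T}-\mathrm T|\gtrsim r_n.
\]
The supremum may be restricted to a finite set depending on $n$.
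\end{lemma}
\begin{proof}
First fix one packet $\chi_1$ with $(Q\chi_1,\chi_1)\ne0$. The map $t\mapsto\mathrm T(t\chi_1)$ is not constant on any interval $[0,t_1]$. Fix a small $t_1$ with $\mathrm T(t_1\chi_1)\ne\mathrm T(0)$, and divide $[0,t_1]$ into $\lceil\sqrt n\rceil$ equal intervals. Across one of them, $\mathrm T$ varies by $\gtrsim n^{-1/2}$. The Kullback--Leibler divergence between the laws of the sample at its endpoints is $O(t_1^2)$. Le Cam's two-point bound \cite[Chapter 2]{Ts} gives the rate $n^{-1/2}$.

It remains to treat $s\le d/4$. Let $(\chi_i)$ be the packets of level $N\asymp n^{2/(4s+d)}$. Let $\omega_i$ be independent uniform signs, and set
\[
e_\omega=t\sum_i\omega_i\chi_i,\qquad t=cN^{-s-d/2}.
\]
For small $c$, the corresponding densities lie in $\cU_\varepsilon$. We have
\[
\mathrm T(e_\omega)-\mathrm T(0)=t^2\sum_i(Q\chi_i,\chi_i)+\Big[t\sum_i\omega_i(\ell,\chi_i)+t^2\sum_{i\ne j}\omega_i\omega_j(Q\chi_i,\chi_j)\Big]+O(N^{-3s}).
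\]
By Lemma \ref{lem:packet}, the first term has absolute value $\gtrsim t^2N^d=c^2N^{-2s}$. The bracket is centered. By Bessel's inequality and the boundedness of $Q$ on $L^2$, its variance is $\lesssim t^2+t^4N^d=o(N^{-4s})$. So $|\mathrm T(e_\omega)-\mathrm T(0)|\ge c'N^{-2s}$ with probability tending to one, for some $c'>0$.

Let $\omega'$ be an independent copy of $\omega$. The chi-square divergence of the mixture of the laws of the sample from $f_0^{\otimes n}$ is
\[
\E\Big(1+t^2\sum_i\omega_i\omega_i'\Big)^n-1\le\prod_i\cosh(nt^2)-1\le\exp(CN^dn^2t^4)-1=O(c^4).
\]
For small $c$, the total variation distance is thus at most $\frac14$. Consider the test that rejects $f_0$ when $|\hat{\mathrm T}-\mathrm T(0)|\ge c'N^{-2s}/2$. Its two error probabilities add up to at least $\frac34$. Hence the maximal risk is $\gtrsim N^{-2s}\asymp n^{-4s/(4s+d)}$.
\end{proof}

We now compute the symbols that we need. Let $V_gu=-\dv(w_0g\nabla u)-zw_0gu$ and $c_\alpha=\alpha(\alpha-1)/2$. Replacing $f_0$ by $f_0(1+e)$ adds $V_{(1+e)^\alpha-1}$ to $\cL_{a_0}$; let $R_e$ be the resulting resolvent. The Neumann series gives
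\[
\langle(R_e-R_0)(w_0\phi_i),w_0\phi_j\rangle=\frac{-\langle V_{\alpha e+c_\alpha e^2}\phi_i,\phi_j\rangle+\alpha^2\langle R_0V_e\phi_i,V_e\phi_j\rangle}{(z-\lambda_i)(z-\lambda_j)}+O(\|e\|_\infty^3).
\]
The map $e\mapsto V_e\phi_i$ is a first-order differential operator with principal symbol $-\ii w_0\,\nu(\nabla\phi_i)$. Extend the definition of $S^l_{ij}$ to all $j\ge0$. It follows that $S_{ij}^l$ has symbol
\begin{equation}\label{eq:symbol}
\frac{f_0^{\alpha-1}}{2\pi\ii}\oint_\Upsilon\frac{z^l\,\sigma_z(\phi_i,\phi_j)}{(z-\lambda_i)(z-\lambda_j)}\,\dd z,
\end{equation}
where
\[
\sigma_z(u,u')=c_\alpha(\nabla u\cdot\nabla u'-zuu')-\alpha^2\,\frac{\nu(\nabla u)\,\nu(\nabla u')}{|\nu|^2}.
\]
The average of $\sigma_z(u,u')$ over unit covectors $\nu$ is
\begin{equation}\label{eq:avg}
\Big(c_\alpha-\frac{\alpha^2}d\Big)\nabla u\cdot\nabla u'-c_\alpha z\,uu'.
\end{equation}
A product of two linear terms $(\ell,e)(\ell',e)$ corresponds to a smoothing operator. So a smooth function of the $S_{ij}^l$ also has a symbol, obtained by applying its differential to the symbols \eqref{eq:symbol}.

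\subsection{Lower bound for eigenspace estimation}
\begin{proof}[Proof of Theorem \ref{thm:veclow}]
Fix $k\in I$ and let $W(e)=\sum_{i\in I}((S^0)^{-1})_{ki}U_i^0$, where $S^0$ is the $I\times I$ matrix. This is the unique element of $E_I(e)$ whose orthogonal projection onto $E_I(0)$ in $L^2(w_0)$ is $\phi_k$.

\emph{Step 1: reduction to $W$.} Consider a finite subset of $\cU_\varepsilon$ and an estimator $\hat E$. Let $e'$ minimize $D_q(\hat E,E_I(e'))$ over this set, and put $\hat W=W(e')$. Let $e$ be the true parameter and let $D=D_q(\hat E,E_I(e))$. In $L^q$, the function $\hat W$ is within $O(D)$ of an element of $\hat E$, which is within $O(D)$ of some $u\in E_I(e)$. The projection of $u$ onto $E_I(0)$ is $\phi_k+O(D)$. This projection has a bounded inverse on $E_I(e)$, so $u=W(e)+O(D)$. Thus $\|\hat W-W(e)\|_2\lesssim D$. It suffices to bound from below the $L^2$ risk of estimating $W$ over finite subsets of $\cU_\varepsilon$.

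\emph{Step 2: the rate $r_n$.} For $j\notin I$, let $\mathrm T_j=\langle W,w_0\phi_j\rangle=\sum_{i\in I}((S^0)^{-1})_{ki}S_{ij}^0$. Since $S_{ij}^0(0)=0$, its symbol is that of $S_{kj}^0$, namely $f_0^{\alpha-1}\sigma_{\lambda_k}(\phi_k,\phi_j)/(\lambda_k-\lambda_j)$.

Suppose that this vanishes for all $j\notin I$. Eigenfunction expansions of smooth functions converge in $C^\infty$. By \eqref{eq:avg}, the differential operator
\[
u\mapsto\Big(c_\alpha-\frac{\alpha^2}d\Big)\nabla\phi_k\cdot\nabla u-c_\alpha\lambda_k\phi_ku
\]
then has finite rank on $C^\infty$, so it is zero. As $\lambda_k>0$ and $\phi_k$ is not constant, this forces $c_\alpha=0$ and $c_\alpha=\alpha^2/d$, which contradicts $\alpha\ne0$. So Lemma \ref{lem:quad} applies to some $\mathrm T_j$, and the risk is $\gtrsim r_n$. This completes the proof when $d=1$.

\emph{Step 3: the differential of $W$.} We have
\[
\dd U_i^0(e)[g]=\frac\alpha{2\pi\ii}\oint_\Upsilon R_eV_{(1+e)^{\alpha-1}g}R_e(w_0\phi_i)\,\dd z,\qquad\text{and}\qquad\|V_gu\|_{H^{-1}}\lesssim\|g\|_2\|u\|_{C^1}.
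\]
Let $0<\gamma<\min(s,1)$. As $R_0$ has order $-2$, the operator $R_0V_g$ has norm $\lesssim\|g\|_{C^\gamma}$ on $C^{1+\gamma}$. For small $\|e\|_{C^\gamma}$, the Neumann series therefore shows that $R_e-R_0:H^{-1}\to H^1$ and $(R_e-R_0)(w_0\phi_i)\in C^1$ both have norm $O(\|e\|_{C^\gamma})$. By the chain rule,
\begin{equation}\label{eq:dW}
\|\dd W(e)-\dd W(0)\|_{L^2\to H^1}\lesssim\|e\|_{C^\gamma}.
\end{equation}
Moreover, $\dd W(0)$ differs from $\dd U_k^0(0)$ by a smoothing operator. It has order $-1$ and principal symbol $\ii\alpha\,\nu(\nabla\phi_k)/|\nu|^2$. Choose $x_0$ with $\nabla\phi_k(x_0)\ne0$. Let $Q=\partial_1\circ\dd W(0)$, where $\partial_1$ is the first coordinate field of the chart, cut off away from $x_0$. Its symbol at $x_0$ is $-\alpha\nu_1\nu(\nabla\phi_k)/|\nu|^2$, so Lemma \ref{lem:packet} applies to $Q$.

\emph{Step 4: the rate $r_n'$ for $d\ge2$.} Let $\Lambda_0=n^{1/(2s+d)}$. Let $(\chi_i)$ be the packets for $Q$ of all dyadic levels in $[\sqrt{\Lambda_0},\Lambda_0]$, and let $N_i$ be the level of $\chi_i$. For signs $\omega_i$, set $e_\omega=t\sum_i\omega_i\chi_i$ with $t=cn^{-1/2}$. Summing over the levels gives
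\[
\|e_\omega\|_{\cC^s}\lesssim t\Lambda_0^{s+d/2}=c,\qquad\|e_\omega\|_{C^\gamma}\lesssim\Lambda_0^{\gamma-s}\to0.
\]
The same bounds hold for $\omega_i\in[-1,1]$. For small $c$, the densities lie in $\cU_\varepsilon$.

Let $\tilde\chi_i=N_i^{-1}\partial_1\chi_i$, so that $(u,\tilde\chi_i)=-N_i^{-1}(\partial_1u,\chi_i)$. Suppose that $\omega$ and $\omega'$ differ only in position $i$. Integrating $\dd W$ along the segment between them and using \eqref{eq:dW}, we get
\[
|(W(e_\omega)-W(e_{\omega'}),\tilde\chi_i)|=\frac{2t}{N_i}\big(|(Q\chi_i,\chi_i)|+o(1)\big)\gtrsim\frac t{N_i}.
\]
The Kullback--Leibler divergence between the two laws of the sample is $O(nt^2)=O(c^2)$. Draw $\omega$ uniformly, as in Assouad's method. For any estimator $\hat W$ and every $i$, the two-point bound gives $\E|(\hat W-W(e_\omega),\tilde\chi_i)|\gtrsim t/N_i$.

The $\tilde\chi_i$ are normalized dyadic dilates and translates of one smooth, compactly supported function with zero integral. They therefore satisfy $\sum_i(u,\tilde\chi_i)^2\lesssim\|u\|_2^2$, see \cite[Chapter 8]{MC}. By the Cauchy--Schwarz inequality,
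\[
\E\|\hat W-W(e_\omega)\|_2\gtrsim\frac{\sum_iN_i^{-1}\,\E|(\hat W-W(e_\omega),\tilde\chi_i)|}{(\sum_iN_i^{-2})^{1/2}}\gtrsim t\Big(\sum_iN_i^{-2}\Big)^{\frac12}.
\]
Level $N$ contributes $\asymp N^{d-2}$ to the last sum. This sum is thus of order $\log n$ if $d=2$, and of order $\Lambda_0^{d-2}$ if $d\ge3$. In both cases the risk is $\gtrsim r_n'$.
\end{proof}

\subsection{Lower bound for eigenvalue estimation}
\begin{proof}[Proof of Theorem \ref{thm:vallow}]
By \eqref{eq:symbol}, the functional $|I|\mu_I=\operatorname{tr}(S^1(S^0)^{-1})$ has symbol $f_0^{\alpha-1}\sum_{i\in I}\sigma_{\lambda_i}(\phi_i,\phi_i)$. Average it over unit covectors and integrate it against $f_0$. By \eqref{eq:avg} and $\int w_0|\nabla\phi_i|^2=\lambda_i$, the result is $-\frac{\alpha^2}d\sum_{i\in I}\lambda_i<0$. So the symbol is not identically zero, and Lemma \ref{lem:quad} applies.
\end{proof}

\subsection{Lower bound for rough manifolds}
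We hide oscillations of the manifold in cells that contain at most one observation each. Related arguments are used for variance estimation under random design \cite{SGWH}.

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $\Sigma$ be the unit sphere of $\R^{d+1}$, with its uniform density $f_0$, and let $I=[d+1]$. For $i\in I$ we have $\lambda_i=d$, and we take the $\phi_i$ proportional to the Euclidean coordinates. For $h:\Sigma\to\R$, let $M_h\subset\R^{d+2}\subset\R^m$ be the graph of $h$. We observe $X_i=(Y_i,h(Y_i))$ with $Y_i\sim f_0$. The density on $M_h$ is $f_0(1+|\nabla h|^2)^{-1/2}$.

By \eqref{eq:A}, up to $O(\|\nabla h\|_\infty^4)$, the coefficients change by
\[
b_w=\tfrac{1-\alpha}2\,w_0|\nabla h|^2,\qquad b_A=b_w\mathrm{Id}-w_0\nabla h\otimes\nabla h.
\]
On the sphere, $\sum_{i\in I}(|\nabla\phi_i|^2-d\,\phi_i^2)=0$ and $w_0\sum_{i\in I}(\nabla h\cdot\nabla\phi_i)^2=(d+1)f_0|\nabla h|^2$. Proposition \ref{prop:pert} therefore gives
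\begin{equation}\label{eq:sphere}
\mu_I=d-\int|\nabla h|^2f_0+O(\|\nabla h\|_\infty^4).
\end{equation}

In a fixed chart, take $\asymp N^d$ disjoint cells $x_k+(0,1/N)^d$. Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$, and let the phases $\vartheta_k$ be independent and uniform on $[0,2\pi]$. For $j\in\{0,1\}$, define a prior by
\[
h(x)=N^{-\beta}\sum_k\chi(N(x-x_k))\cos(jNx^1+\vartheta_k),
\]
where $x^1$ is the first coordinate. We have $\|h\|_{C^\beta}\lesssim1$. Also $\|\,|\nabla h|^2\|_{C^s}\lesssim N^{s-2(\beta-1)}\le1$. So all these pairs belong to $\cP_{s,\beta}(L)$ for some fixed $L$.

The mean of $|\nabla h(x)|^2$ under the prior $j=1$ exceeds its mean under the prior $j=0$ by
\[
\tfrac12N^{2-2\beta}\sum_k\chi(N(x-x_k))^2\,|\nabla x^1|^2.
\]
Hence the two means of $\int|\nabla h|^2f_0$ differ by $\asymp N^{2-2\beta}$. By independence of the phases, both variances are $O(N^{4-4\beta-d})$. By \eqref{eq:sphere}, with probability tending to one, $\mu_I$ falls under the two priors in two intervals at distance $\gtrsim N^{2-2\beta}$.

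For a fixed $x$, the law of $h(x)$ does not depend on $j$. If no cell contains two of the $Y_i$, the values $h(Y_i)$ are independent given the $Y_i$, so their conditional law is the same under both priors. The total variation distance between the two mixtures is therefore $O(n^2N^{-d})$. It is at most $\frac14$ for $N=Cn^{2/d}$ with $C$ large. The testing argument of Lemma \ref{lem:quad} shows that the risk of estimating $\mu_I$ is $\gtrsim N^{2-2\beta}\asymp n^{-4(\beta-1)/d}$. We apply this to the estimator $\frac1{d+1}\sum_{k\in I}\hat\lambda_k$.
\end{proof}

\appendix

\section{Function spaces and smoothing operators}\label{app:spaces}

Let $\Sigma$ be a smooth closed $d$-dimensional submanifold of a Euclidean space. For $t>0$, the space $\cC^t$ contains $C^t$. It is an algebra, and it is stable under composition on the left with smooth functions \cite[Chapter 13]{Ta}. By interpolation between H\"older spaces, it is also stable under composition on the right with maps of class $C^{t+1}$. For $\beta\ge2$, we have \cite[Appendix A]{Ho}
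\begin{equation}\label{eq:holder}
\|uu'\|_{C^\beta}\lesssim\|u\|_\infty\|u'\|_{C^\beta}+\|u\|_{C^\beta}\|u'\|_\infty,\qquad\|\nabla u\|_\infty\lesssim\|u\|_\infty^{1-1/\beta}\|u\|_{C^\beta}^{1/\beta}.
\end{equation}

Let $\cE_N$ be the span of the eigenfunctions of $-\Delta_\Sigma$ with eigenvalue at most $N^2$. Fix a smooth function $\varrho:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Let $\pi_N=\varrho(-\Delta_\Sigma/N^2)$, with kernel $K_N$. This operator is the identity on $\cE_N$ and has range in $\cE_{2N}$. It acts componentwise on vector-valued functions. Put $P_{1/2}=0$, $P_1=\pi_1$, and $P_N=\pi_N-\pi_{N/2}$ for dyadic $N\ge2$. The following standard bounds hold uniformly in $N\ge1$.
\begin{enumerate}
\item[(K1)] $|K_N(y,y')|+N^{-1}|\nabla_yK_N(y,y')|\lesssim N^d(1+N|y-y'|)^{-d-1}$. In particular, $\pi_N$ and $N^{-1}\nabla\pi_N$ are bounded on every $L^p$.
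\item[(K2)] $\|P_Nu\|_\infty\lesssim N^{-t}\|u\|_{\cC^t}$ for $t>0$, and $\|u-\pi_Nu\|_p\lesssim N^{-1}\|u\|_{W^{1,p}}$ for $1<p<\infty$.
\item[(K3)] $\|u\|_{C^t}\lesssim N^t\|u\|_\infty$ for $u\in\cE_N$ and $t\ge0$.
\item[(K4)] $\|\sum_NP_Nu_N\|_q^2\lesssim\sum_N\|u_N\|_q^2$ for $2\le q<\infty$, the sums being dyadic.
\end{enumerate}
The first three follow from the description of $\pi_N$ as a semiclassical pseudodifferential operator with compactly supported symbol. The last follows from the Littlewood--Paley inequality. For both facts, see \cite[Section 2]{BGT}. Summing (K2) and (K3) over dyadic blocks gives, for $0\le t'<t<t''$,
\begin{equation}\label{eq:jackson}
\|u-\pi_Nu\|_{C^{t'}}\lesssim N^{t'-t}\|u\|_{\cC^t},\qquad\|\pi_Nu\|_{C^{t''}}\lesssim N^{t''-t}\|u\|_{\cC^t}.
\end{equation}

\section{Reference manifolds and preliminary estimators}\label{app:pilot}

We prove Proposition \ref{prop:pilot}. Let $d_H$ be the Hausdorff distance. The class $\mathcal M=\mathcal M_\beta(L)$ is compact for $d_H$. Indeed, nonempty compact connected subsets of a closed ball form a compact family, and the local graph representations pass to the limit by the Arzel\`a--Ascoli theorem. The graph representations also give
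\begin{equation}\label{eq:reach}
\dist(x'-x,T_xM)\lesssim|x'-x|^2\qquad(M\in\mathcal M,\ x,x'\in M).
\end{equation}

\begin{lemma}\label{lem:ref}
For each $M_0\in\mathcal M$, there are a pair $(\Sigma,\varpi)$ and constants $r,C_0>0$ such that Proposition \ref{prop:pilot}(i) holds for all $(M,f)\in\cP_s(L)$ with $d_H(M,M_0)\le3r$.
\end{lemma}
\begin{proof}
By Whitney's theorem \cite[Chapter 2]{Hi}, there is a continuously differentiable diffeomorphism from $M_0$ onto a smooth submanifold $\Sigma$ of a Euclidean space. Extend it to a continuously differentiable map on $\R^m$, mollify, and compose with the nearest point projection onto $\Sigma$. Diffeomorphisms form an open set for uniform convergence with first derivatives. So we obtain a smooth map $\varpi$ from a neighborhood of $M_0$ to $\Sigma$, whose restriction to $M_0$ is a diffeomorphism. We extend $\varpi$ by a constant.

We claim that $|\varpi(x)-\varpi(x')|\gtrsim|x-x'|$ on every $M\in\mathcal M$ close enough to $M_0$. Otherwise there are $M_j\to M_0$ and $x_j\ne x_j'$ in $M_j$ for which the ratio tends to zero. We pass to a subsequence. As $\varpi$ is injective on $M_0$, the points $x_j$ and $x_j'$ have a common limit $x\in M_0$. The unit vectors $(x_j'-x_j)/|x_j'-x_j|$ converge to some $\nu\in\ker\dd\varpi_x$, and $T_{x_j}M_j$ converges to a subspace $T$. By \eqref{eq:reach}, $\nu\in T$. Passing to the limit in \eqref{eq:reach} also gives $\dist(x'-x,T)\lesssim|x'-x|^2$ for all $x'\in M_0$, so $T=T_xM_0$. This contradicts the injectivity of $\dd\varpi_x$ on $T_xM_0$.

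For such $M$, the map $\varpi|_M$ is an injective immersion between closed connected manifolds of the same dimension, hence a diffeomorphism. In the graph charts, it is bounded in $C^\beta$ and its differential is bounded above and below. The inverse function theorem gives the bounds on $\Phi$. The bounds on $\rho=(f\circ\Phi)\sqrt{\det g}$ follow, since $\beta-1\ge s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
\emph{The reference manifold.} Cover $\mathcal M$ by finitely many Hausdorff balls with centers $M_k$ and radii $r_k$ given by Lemma \ref{lem:ref}. Let $\mathbb X$ consist of the first $n_0$ observations. We select the first $k$ with $d_H(\mathbb X,M_k)\le2r_k$. Balls of a fixed radius centered on $M$ have probability $\gtrsim1$. Hence $d_H(\mathbb X,M)\le\min_kr_k$ with probability at least $1-C\exp(-n_0/C)$. On this event, the selected index exists and satisfies $d_H(M,M_k)\le3r_k$, so (i) holds. We now use the next $n_0$ observations.

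\emph{The embedding.} Let $\Phi_0$ be any map that satisfies the two bounds on $\Phi$ from Lemma \ref{lem:ref}, together with $\Phi_0(Y_i)=X_i$ for these observations. Such maps form a compact set containing $\Phi$, and the choice can be made measurably. With probability $1-O(1/n)$, the $Y_i$ are $\epsilon$-dense in $\Sigma$, where $\epsilon=C(\log n/n_0)^{1/d}$. The difference $h=\Phi-\Phi_0$ vanishes at these points. By \eqref{eq:holder},
\[
\|h\|_\infty\lesssim\epsilon\|\nabla h\|_\infty\lesssim\epsilon\|h\|_\infty^{1-1/\beta},
\]
and so $\|h\|_\infty\lesssim\epsilon^\beta\asymp\tau$.

\emph{The density.} Let $\tilde\rho_N=\frac1{n_0}\sum_iK_N(\cdot,Y_i)$. Its bias is $O(N^{-s})$ by \eqref{eq:jackson}. By (K1), the summands are $O(N^d)$, have variance $O(N^d)$, and are $O(N^{d+1})$-Lipschitz. Bernstein's inequality on a net of polynomial size gives $\|\tilde\rho_{N_0}-\rho\|_\infty\le C_2N_0^{-s}$ with probability $1-O(1/n)$, for a suitable constant $C_2$. For dyadic $N\asymp n_0^{1/(2s+d)}$, Rosenthal's inequality gives $\E\|\tilde\rho_N-\rho\|_{2q}\lesssim n_0^{-s/(2s+d)}$.

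Consider the functions that satisfy the two bounds on $\rho$ from Lemma \ref{lem:ref} and lie within uniform distance $C_2N_0^{-s}$ of $\tilde\rho_{N_0}$. They form a compact convex set. Let $\rho_0$ be its point closest to $\tilde\rho_N$ in $L^{2q}$. On the event above, this set contains $\rho$. Then $\|\rho_0-\rho\|_\infty\le2C_2N_0^{-s}$ and $\|\rho_0-\rho\|_{2q}\le2\|\tilde\rho_N-\rho\|_{2q}$.

We take for $\mathcal G$ the intersection of the three events, and enlarge $C_0$.
\end{proof}

\end{document}
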